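\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pt}{\star}
\newcommand{\pto}{\to_\star}
\newcommand{\defd}{\mathrel{:\equiv}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sph}[1]{\mathrm{S}^{#1}}
\newcommand{\trunc}[2]{\lVert #2\rVert_{#1}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\Type}{\mathrm{Type}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Susp}{Susp}
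\DeclareMathOperator{\Subgroup}{Subgroup}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Covering}{Covering}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Orb}{Orb}

\title{Classifying higher covering types by subgroups\\ in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The Galois correspondence identifies the pointed connected coverings of a type with the subgroups of its fundamental group. For $n$-coverings, whose fibers are $n$-types, a classification by ordinary subgroups is known when the total space is $n$-connected. In this article, we remove this restriction by replacing the base point with a map $X\to A$ from a connected type. For every~$n$, we classify the $n$-coverings of~$A$ which are \emph{generated} by~$X$, in the sense that morphisms out of them are determined by their restriction to~$X$. They correspond to invariant subgroups of a relative homotopy group, together with a perfect subgroup of $\pi_2(A,X)$ when $n\geq2$. Every connected $n$-covering occurs in this way, and when the generators are $n$-dimensional complexes, isomorphism of coverings is stable conjugacy of subgroups. The proofs are carried out in homotopy type theory, without choice or Whitehead's principle, and include a plus construction for $n$-types. As an application, we classify higher coverings of lens spaces by ideals of group rings.
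\end{abstract}

\section{Introduction}
Covering spaces owe much of their usefulness to the \emph{Galois correspondence}, which turns a pointed connected covering into a subgroup of the fundamental group, and a lifting problem into an inclusion of subgroups. In homotopy type theory~\cite{hottbook}, coverings were introduced by Favonia and Harper~\cite{favonia}, and versions of the correspondence were obtained by Buchholtz, van Doorn and Rijke~\cite{higher-groups}, by Wemmenhove, Manea and Portegies~\cite{wmp}, and by Mimram and Oleon~\cite{mo}. The last paper also studies \emph{$n$-coverings}, the maps whose fibers are $n$-types, and asks whether the correspondence extends beyond $n=0$. Constantin~\cite{constantin} has since given an answer in any $\infty$-topos (his indices are ours plus one). He shows that pointed connected $n$-coverings of~$A$ correspond to sub-$(n{+}1)$-groups of its fundamental $(n{+}1)$-group, which are suitably truncated morphisms of higher groups. When the total space is $n$-connected, he reduces these to ordinary subgroups of $\pi_{n+1}A$~\cite[Corollary~5.8]{constantin}. Related correspondences, for modalities and localizations, can be found in~\cite{modal-descent,myers,maity}.

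Here, we give a classification by ordinary subgroups which does not require the total space to be $n$-connected. Our starting point is that a pointed covering is connected exactly when morphisms out of it are determined by the image of the point. We replace the point by a map $f:X\to A$, with $X$ pointed and connected, and consider the type $\Gen_n(f)$ of all $n$-coverings under~$X$ with the same uniqueness property. Our main result (Theorem~\ref{galois}) computes this type for every~$n$. For $n=1$, it is the set of $\pi_1X$-invariant subgroups of $\pi_2(A,X)$. For $n\geq2$, we have
\[
  \Gen_n(f)\quad\simeq\quad
  \{\,(P,N)\mid P\leq\pi_2(A,X)\text{ invariant and perfect},\ N\leq\pi_{n+1}(A,X_P)\text{ invariant}\,\}
\]
where $X_P$ is obtained from~$X$ by a fiberwise plus construction. The case $X=1$ is Constantin's classification of $n$-connected coverings, and the case $X=1$, $n=0$ is the main theorem of~\cite{mo}. As $X$ varies, all connected $n$-coverings are obtained. We also prove a lifting criterion, determine when subgroups attached to two $n$-dimensional complexes give isomorphic coverings (Theorem~\ref{conjugacy}), and describe the whole type of pointed connected $n$-coverings (Theorem~\ref{all-pointed}).

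Several ingredients have classical counterparts for topological spaces: Quillen's plus construction and the classification of acyclic maps by perfect normal subgroups~\cite{hh}, Dror's acyclic tower~\cite{dror}, and Whitehead's stabilization of complexes~\cite{whitehead}. Acyclic maps were studied in $\infty$-toposes by Hoyois~\cite{hoyois}, and in type theory by Buchholtz, de Jong and Rijke~\cite{acyclic}, who introduce the $n$-acyclic maps used below and leave the plus construction for future work. We construct its $n$-truncated version without any additional axiom (Theorem~\ref{plus}). To our knowledge, this construction is new in type theory, and the classification of generated $n$-coverings has not appeared before, even for spaces.

\paragraph{Plan of the paper.}
We fix notations and state the results we rely on (Section~\ref{hott}), classify the quotients of a type among $n$-types (Section~\ref{quotients}), and deduce the Galois correspondence (Section~\ref{correspondence}). We then apply it to lens spaces and the homology sphere (Section~\ref{applications}), and end with open questions (Section~\ref{future}).

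\section{Homotopy type theory}
\label{hott}
We follow the conventions of~\cite{hottbook}. Universes are univalent and closed under pushouts and truncations, and their levels are left implicit. No other axiom is used before Section~\ref{applications}.

\paragraph{Homotopy levels.}
We write $\Type_n$ for the type of $n$-types, which is an $(n{+}1)$-type, and $\trunc nA$ for the $n$-truncation. A map is \emph{$n$-truncated}, or \emph{$n$-connected}, when its fibers are. In particular, the $(-1)$-truncated maps are the embeddings and the $(-1)$-connected maps are the surjections. The $n$-connected maps are stable under pushouts, and when $g$ is $n$-connected, $h\circ g$ is $n$-connected if and only if $h$ is~\cite{hottbook,modalities}.

\paragraph{Homotopy groups.}
We freely use the long exact sequence of a pointed map~\cite[Theorem~8.4.6]{hottbook}. For $n\geq0$, a map is $n$-connected if and only if, at all base points, it is bijective on $\pi_i$ for $i\leq n$ and surjective on $\pi_{n+1}$. A map between $n$-types which is bijective on $\pi_i$ for $i\leq n$, at all base points, is an equivalence~\cite[Section~8.8]{hottbook}. Subgroups are given by predicates, and form a set $\Subgroup(G)$. A group is \emph{perfect} when its abelianization is trivial.

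\paragraph{Suspensions.}
We write $A\pto B$ for the type of pointed maps, and call such a map \emph{null} when it is equal to the constant one. The suspension $\Susp$ is left adjoint to the loop space~$\Omega$. The Freudenthal theorem states that, for $C$ pointed and $k$-connected with $k\geq0$, the unit $\sigma_C:C\to\Omega\Susp C$ is $2k$-connected~\cite[Theorem~8.6.4]{hottbook}. The sphere $\Sph n$ is $(n{-}1)$-connected, and $\Sph{-1}$ is empty.

\paragraph{Eilenberg--Mac\,Lane types.}
Pointed maps from a pointed connected type to a pointed groupoid correspond to morphisms between the fundamental groups. For $j\geq2$, the function $\pi_j$ is an equivalence from the type of pointed $(j{-}1)$-connected $j$-types to the groupoid of abelian groups. Its inverse is written $K(-,j)$. With $K(M,1)\defd\B M$, we have $\Omega K(M,j{+}1)=K(M,j)$ for $j\geq1$~\cite{em,higher-groups}.

\paragraph{Acyclic maps.}
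A type is \emph{$n$-acyclic} when its suspension is $n$-connected, and a map is $n$-acyclic when its fibers are. Suspension raises connectivity, so that $(n{-}1)$-connected maps are $n$-acyclic.

\begin{proposition}[{\cite[Section~3]{acyclic}}]
  \label{acyclic-epi}
  A map $g:Y\to Z$ is $n$-acyclic if and only if precomposition $(Z\to W)\to(Y\to W)$ is an embedding for every $n$-type~$W$. For $n=0$ and $n=1$, this holds if and only if $g$ is $(n{-}1)$-connected.
\end{proposition}

\noindent
It follows from the corresponding properties of embeddings that $n$-acyclic maps are stable under pushouts, and that when $g$ is $n$-acyclic, $h\circ g$ is $n$-acyclic if and only if $h$ is. We refer to this last property as \emph{cancellation}.

\paragraph{Coverings.}
Taking fibers identifies types over~$A$ with families indexed by~$A$, and maps over~$A$ with families of maps. Following~\cite{mo}, we call this the \emph{Grothendieck duality}. An \emph{$n$-covering} of~$A$ is an $n$-truncated map $p:E\to A$. These form the $(n{+}1)$-type $\Covering_n(A)\simeq(A\to\Type_n)$. We call a covering connected, or $k$-connected, when its total space~$E$ is.

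\section{Higher quotient types}
\label{quotients}
An \emph{$n$-quotient} of a type~$Y$ is an $n$-type~$Z$ together with an $n$-acyclic map $Y\to Z$. We write $\Quot_n(Y)$ for the type of these. The $0$-quotients are the surjections onto sets, and correspond to equivalence relations. In this section we classify the $n$-quotients for all $n\geq0$. The Galois correspondence will follow by applying the result to each fiber of a map.

\subsection{Congruences}
In topology, a subgroup of $\pi_n$ is killed by attaching cells along chosen representatives, and the Hurewicz theorem shows that nothing else is killed when the subgroup is invariant. We attach cells along all representatives at once, and control the result by a Yoneda argument.

\begin{definition}
  A \emph{$0$-congruence} on~$Y$ is an equivalence relation with values in propositions. For $n\geq1$, an \emph{$n$-congruence} is a family
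  \[
    N:(y:Y)\to\Subgroup(\pi_n(Y,y))
  \]
  We write $\Cong_n(Y)$ for the set of $n$-congruences, ordered by inclusion.
\end{definition}

\noindent
A map $g:Y\to Z$ has a \emph{kernel} $\ker_ng:\Cong_n(Y)$. It is the relation $\trunc{-1}{g(y)=g(y')}$ for $n=0$, and the family of kernels of $\pi_n(g)$ for $n\geq1$.

In all cases, an $n$-congruence~$N$ can be read as a predicate on maps $s:\Sph n\to Y$. We write $\bar N$ for the type of maps satisfying it, and define $Y/N$ as the $n$-truncation of the pushout of the evaluation and the projection
\[
  \begin{tikzcd}
    Y&\ar[l]\bar N\times\Sph n\ar[r]&\bar N
  \end{tikzcd}
\]
It comes with a map $q:Y\to Y/N$.

\begin{lemma}
  \label{quotient-up}
  The map $q$ is $(n{-}1)$-connected. For every $n$-type~$Z$, precomposition with~$q$ is an embedding, whose image consists of the maps $g:Y\to Z$ such that $N\subseteq\ker_ng$.
\end{lemma}
\begin{proof}
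  The map $q$ is a pushout of a map with fibers $\Sph n$, followed by an $n$-connected map, which shows the first claim. An extension of~$g$ along~$q$ amounts to giving, for each $s:\bar N$, a point $z:Z$ and an identification of $g\circ s$ with the constant map at~$z$. Since $\Sph n$ is $n$-acyclic, the inclusion of constant maps $Z\to(\Sph n\to Z)$ is an embedding. These data thus form a proposition, which holds exactly when every $s:\bar N$ is in $\ker_ng$.
\end{proof}

The next proof adapts the method by which truncations and separated types are constructed in~\cite{join,localization}.

\begin{proposition}
  \label{effective}
  For every $n$-congruence~$N$, we have $\ker_nq=N$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{quotient-up}, we have $N\subseteq\ker_nq$. It is enough to find a map $g$ from~$Y$ to an $n$-type with $\ker_ng=N$: it then factors through~$q$, so that $\ker_nq\subseteq N$. We proceed by induction on~$n$, for all~$Y$ and~$N$. For $n=0$, we take the map $g(y)\defd N(-,y)$ to the set of predicates on~$Y$.

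  Suppose $n\geq1$. For $z,y:Y$, we define an $(n{-}1)$-congruence $N_{z,y}$ on the type $z=y$. If $n=1$, it relates $r$ and $r'$ when $r^{-1}\cdot r'$ is in $N(y)$. If $n\geq2$, its value at $r:z=y$ is defined by path induction, the value at $\refl_y$ being the subgroup $N(y)$ of $\pi_{n-1}(y=y,\refl_y)=\pi_n(Y,y)$. We write $q':(z=y)\to R(z,y)$ for the quotient by $N_{z,y}$, and define
  \[
    g:Y\to(Y\to\Type_{n-1})
    \qquad\qquad
    g(y)\defd R(-,y)
  \]
  The target of~$g$ is an $n$-type. For $y,y':Y$, consider the composite~$\theta$ of
  \begin{align*}
    (g(y)=g(y'))
    &\to\big((z:Y)\to R(z,y)\to R(z,y')\big)&&\text{by transport}\\
    &\to\big((z:Y)\to(z=y)\to R(z,y')\big)&&\text{by precomposition with $q'$}\\
    &\to R(y,y')&&\text{by evaluation at $\refl_y$}
  \end{align*}
  The first map is an embedding by univalence, the second is an embedding by Lemma~\ref{quotient-up}, and the third is an equivalence. By path induction, we have $\theta(\ap_g(r))=q'(r)$ for $r:y=y'$. Taking $y'\defd y$, the maps $\ap_g$ and $q'$ therefore have the same kernel in dimension $n-1$, which is $N_{y,y}$ by induction hypothesis. At $\refl_y$, this says that the kernel of $\pi_n(g)$ at~$y$ is $N(y)$.
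\end{proof}

\begin{theorem}
  \label{connected-quotients}
  If $Z$ is an $n$-type and $g:Y\to Z$ is $(n{-}1)$-connected, the induced map $Y/\ker_ng\to Z$ is an equivalence. Consequently, $\ker_n$ is an equivalence from the type of such pairs $(Z,g)$ to $\Cong_n(Y)$.
\end{theorem}
\begin{proof}
  Write $g=h\circ q$. The map $h$ is $(n{-}1)$-connected since $q$ and $g$ are. The map $q$ is surjective on points and on~$\pi_n$, and has the same kernel as $h\circ q$, so that $h$ is injective on~$\pi_n$ at every point. Thus $h$ is a map between $n$-types which is bijective on $\pi_i$ for $i\leq n$, and is an equivalence. With Proposition~\ref{effective} and univalence, this shows that $N\mapsto(Y/N,q)$ is inverse to $\ker_n$.
\end{proof}

\subsection{The truncated plus construction}
By Proposition~\ref{acyclic-epi}, the previous theorem describes $\Quot_n(Y)$ for $n\leq1$. For $n\geq2$ there can be other quotients, and they are detected by fundamental groups (compare with~\cite{acyclic,hoyois}).

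\begin{lemma}
  \label{perfect}
  A pointed connected type~$C$ is $2$-acyclic if and only if $\pi_1C$ is perfect.
\end{lemma}
\begin{proof}
  Let $M$ be the abelianization of $\pi_1C$. The projection onto~$M$ is induced by a pointed map $C\to\Omega K(M,2)$. If $C$ is $2$-acyclic, the adjoint map $\Susp C\to K(M,2)$ is null, so that $M$ is trivial. Conversely, the truncation map of $\Susp C$ is adjoint to a map $C\to\Omega\trunc2{\Susp C}$, whose target is a groupoid with abelian fundamental group. If $\pi_1C$ is perfect, this map is trivial on $\pi_1$ and thus null. The truncation map is then null too, and $\trunc2{\Susp C}$ is contractible.
\end{proof}

\noindent
We say that a $1$-congruence is \emph{perfect} when all its values are.

\begin{lemma}
  \label{acyclic-kernel}
  Let $n\geq2$ and let $g:Y\to Z$ be $n$-acyclic. Then $\ker_1g$ is perfect. It is trivial if and only if $g$ is $(n{-}1)$-connected.
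\end{lemma}
\begin{proof}
  Given $y:Y$, let $C$ be the fiber of~$g$ at $g(y)$, pointed by~$y$. It is connected by Proposition~\ref{acyclic-epi}, and $\pi_1C$ is perfect by Lemma~\ref{perfect}. The kernel of $\pi_1(g)$ at~$y$ is the image of $\pi_1C$, hence perfect. If it is trivial, then $\pi_1C$ is a quotient of $\pi_2(Z,g(y))$, so that it is both abelian and perfect, and $C$ is $1$-connected. If $C$ is $k$-connected with $1\leq k\leq n-2$, then $k+1\leq2k$ and the Freudenthal theorem gives $\pi_{k+1}C=\pi_{k+2}\Susp C=1$. By induction, $C$ is $(n{-}1)$-connected. This applies to all fibers because $g$ is surjective. Conversely, an $(n{-}1)$-connected map is bijective on~$\pi_1$.
\end{proof}

The following lemma is one step of Dror's tower~\cite{dror}. In topology it follows from the Serre spectral sequence and the universal coefficient theorem. We give a proof which uses neither.

\begin{lemma}
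  \label{dror}
  Let $k\geq2$ and let $D$ be a pointed $k$-acyclic type. Let
  \[
    \eta:D\pto\Omega\trunc{k+1}{\Susp D}
  \]
  be adjoint to the truncation map. Its fiber $D'$ at the base point is $(k{+}1)$-acyclic, and $\pi_1D'\to\pi_1D$ is surjective.
\end{lemma}
\begin{proof}
  Write $B\defd\trunc{k+1}{\Susp D}$ and $L\defd\Omega B$. We identify $D$ with the sum $\Sigma(x:L).D_x$ of the fibers of~$\eta$. The type $L$ is $(k{-}1)$-connected, hence simply connected, and $D$ is connected. Therefore each $D_x$ is connected and $\pi_1D'\to\pi_1D$ is surjective.

  We first show that $\Susp\eta$ is $(k{+}1)$-connected. The counit $\varepsilon:\Susp L\to B$ satisfies $\Omega\varepsilon\circ\sigma_L=\id$, so that $\sigma_L$ is injective on homotopy groups. It is $(2k{-}2)$-connected, and thus surjective on $\pi_i$ for $i\leq2k-1$, in particular for $i\leq k+1$. Hence $\varepsilon$ is bijective on $\pi_i$ for $i\leq k+2$, and in particular $\pi_{k+2}\Susp L=1$. Since $\varepsilon\circ\Susp\eta$ is the truncation map, $\Susp\eta$ is bijective on $\pi_i$ for $i\leq k+1$, and the claim follows.

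  Next, let $W\defd K(M,j)$ with $2\leq j\leq k+1$. We show that
  \begin{equation}
    \label{restriction}
    -\circ\eta:(L\to W)\to(D\to W)\quad\text{is an embedding.}
  \end{equation}
  Precomposition with a pointed map commutes with evaluation at the base point, and the fiber of this evaluation is the type of pointed maps. For a pointed connected target, precomposition is thus an embedding on all maps if and only if it is an embedding on pointed maps. Now $\Susp\eta$ is $(k{+}2)$-acyclic and $K(M,j{+}1)$ is a $(k{+}2)$-type, so that
  \[
    (\Susp L\pto K(M,j{+}1))\to(\Susp D\pto K(M,j{+}1))
  \]
  is an embedding. By adjunction, so is $(L\pto W)\to(D\pto W)$, which gives~\eqref{restriction}.

  Finally, we show by induction on $j\leq k+1$ that every $\Susp D_x$ is $j$-connected. This holds for $j=1$ because $D_x$ is connected. Suppose that it holds for $j-1$, with $2\leq j\leq k+1$. The types $\trunc j{\Susp D_x}$, pointed by the north pole, define a map from~$L$ to the groupoid of pointed $(j{-}1)$-connected $j$-types. This map is constant because $\trunc1L$ is contractible. We thus have a type $W=K(M,j)$ and a family of pointed maps
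  \[
    t_x:\Susp D_x\pto W
  \]
  each of which exhibits $W$ as the $j$-truncation of its source. The map $t_x$ amounts to a point $w(x):W$ and a function $h_x:D_x\to(\pt=w(x))$. Together, the $h_x$ form a homotopy between the restrictions along~$\eta$ of the constant map and of~$w$. By~\eqref{restriction}, this homotopy is the restriction of some $\bar h:(x:L)\to(\pt=w(x))$. This means that $h_x$ is constant with value $\bar h(x)$, and path induction on $\bar h(x)$ shows that $t_x$ is null. Since $t_x$ is a truncation map, $W$ is contractible.
\end{proof}

\begin{theorem}
  \label{plus}
  Let $n\geq2$ and let $P$ be a perfect $1$-congruence on a type~$Y$. There is a unique $n$-type~$Y_P$ equipped with an $(n{+}1)$-acyclic map $i:Y\to Y_P$ such that $\ker_1i=P$. A map $g$ from $Y$ to an $n$-type extends along~$i$, necessarily in a unique way, if and only if $P\subseteq\ker_1g$.
\end{theorem}
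\begin{proof}
  For $y:Y$, let $C_y$ be the fiber of $q:Y\to Y/P$ at $q(y)$, pointed by~$y$. It is connected. Since $Y/P$ is a groupoid, Proposition~\ref{effective} shows that $\pi_1C_y$ maps isomorphically onto $P(y)$, so that $C_y$ is $2$-acyclic by Lemma~\ref{perfect}. Applying Lemma~\ref{dror} for $k=2,\ldots,n$, we obtain an $(n{+}1)$-acyclic type~$D_y$ and a pointed map $d_y:D_y\to(Y,y)$, which factors through $C_y$ and whose image on $\pi_1$ is $P(y)$. This construction is a function of~$y$, so that we can form the pushout
  \[
    \begin{tikzcd}
      \Sigma(y:Y).D_y\ar[d,"\mathrm{fst}"']\ar[r,"d"]&Y\ar[d,"j"]\\
      Y\ar[r]&Y'
    \end{tikzcd}
  \]
  The map $j$ is $(n{+}1)$-acyclic because the left one is. A map $g$ out of~$Y$ extends along~$j$ exactly when each $g\circ d_y$ is equal to a constant map. This is the case for $j$ itself, so that $P\subseteq\ker_1j$. It is also the case for~$q$, by definition of $C_y$, so that $\ker_1j\subseteq\ker_1q=P$. We let $Y_P\defd\trunc n{Y'}$, and let $i$ be $j$ followed by the truncation map. The latter is $n$-connected, so that $i$ is $(n{+}1)$-acyclic and $\ker_1i=P$.

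  Let $g:Y\to Z$ be a map to an $n$-type. If it extends along~$i$, then $P\subseteq\ker_1g$, and the extension is unique by Proposition~\ref{acyclic-epi}. Conversely, suppose that $P\subseteq\ker_1g$ and fix $y:Y$. Let $c:Z\to Z'$ be the pushout of $D_y\to1$ along $g\circ d_y$, which is $(n{+}1)$-acyclic. The composite $D_y\to Z\to\trunc1Z$ is trivial on $\pi_1$, hence constant. Thus $Z\to\trunc1Z$ extends along~$c$, and $\ker_1c$ is trivial. By Lemma~\ref{acyclic-kernel}, the map $c$ is $n$-connected, and it has a retraction because $Z$ is an $n$-type. Since $c\circ g\circ d_y$ is constant, so is $g\circ d_y$. Hence $g$ extends to~$Y'$, and then to~$Y_P$.

  For uniqueness, suppose moreover that $g$ is $(n{+}1)$-acyclic with $\ker_1g=P$, and write $g=h\circ i$. The map $h$ is $(n{+}1)$-acyclic by cancellation. Its kernel $\ker_1h$ is trivial, because $i$ is $0$-connected and $\ker_1i=\ker_1g$. By Lemma~\ref{acyclic-kernel}, it is an $n$-connected map between $n$-types, and thus an equivalence.
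\end{proof}

\subsection{The classification of quotients}

\begin{theorem}
  \label{all-quotients}
  For $n\leq1$, we have $\Quot_n(Y)\simeq\Cong_n(Y)$. For $n\geq2$, the type $\Quot_n(Y)$ is equivalent to the set of pairs consisting of a perfect $1$-congruence~$P$ on~$Y$ and an $n$-congruence~$N$ on~$Y_P$. The quotient associated to $(P,N)$ is $Y\to Y_P\to Y_P/N$.
\end{theorem}
\begin{proof}
  The case $n\leq1$ follows from Proposition~\ref{acyclic-epi} and Theorem~\ref{connected-quotients}. For $n\geq2$, Lemma~\ref{acyclic-kernel} shows that $\ker_1$ maps $\Quot_n(Y)$ to the set of perfect $1$-congruences. We compute its fiber at~$P$. By Theorem~\ref{plus}, it is the type of maps $h$ from $Y_P$ to an $n$-type such that $h\circ i$ is $n$-acyclic and $\ker_1(h\circ i)=P$. By cancellation, the first condition says that $h$ is $n$-acyclic. Since $i$ is $0$-connected with kernel~$P$, the second says that $\ker_1h$ is trivial. By Lemma~\ref{acyclic-kernel}, both hold if and only if $h$ is $(n{-}1)$-connected. The fiber is thus $\Cong_n(Y_P)$ by Theorem~\ref{connected-quotients}.
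\end{proof}

\section{The higher Galois correspondence}
\label{correspondence}

\subsection{Generated coverings}
Pointed coverings are described in~\cite{mo} as factorizations of the map $1\to A$, and it is observed there that the universal one can be formed relative to any map. We study all the factorizations of a given map $f:X\to A$.

\begin{definition}
  A \emph{marked $n$-covering} is a factorization
  \[
    \begin{tikzcd}
      X\ar[dr,"f"']\ar[rr,"u"]&&E\ar[dl,"p"]\\
      &A
    \end{tikzcd}
  \]
  in which $p$ is an $n$-covering. We call $u$ the \emph{marking}. The covering is \emph{generated} when, for every $n$-covering $E'$ of~$A$, precomposition with~$u$ is an embedding from maps $E\to E'$ over~$A$ to maps $X\to E'$ over~$A$. We write $\Gen_n(f)$ for the type of generated $n$-coverings.
\end{definition}

\noindent
A \emph{morphism} from $(E,u)$ to $(E',u')$ is an element of the fiber at $u'$ of this precomposition map. The generated coverings are thus exactly those with at most one morphism to each marked covering.

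\begin{lemma}
  \label{generated}
  A marked $n$-covering is generated if and only if its marking is $n$-acyclic. Consequently,
  \[
    \Gen_n(f)\quad\simeq\quad\big((a:A)\to\Quot_n(\fib_fa)\big)
  \]
\end{lemma}
\begin{proof}
  Under the Grothendieck duality, the marking is a family of maps $u_a:\fib_fa\to F_a$ into $n$-types, and the fibers of~$u$ are those of the $u_a$. For a covering with fibers $F'_a$, precomposition with~$u$ is the product over $a:A$ of the maps $(F_a\to F'_a)\to(\fib_fa\to F'_a)$. It is an embedding when all $u_a$ are $n$-acyclic. Conversely, given $a:A$ and an $n$-type~$W$, take $F'_b\defd((a=b)\to W)$. The product then reduces to $(F_a\to W)\to(\fib_fa\to W)$, and we conclude by Proposition~\ref{acyclic-epi}.
\end{proof}

\begin{remark}
  \label{point}
  For $X=1$, the marking is injective on $\pi_1$. By Proposition~\ref{acyclic-epi} and Lemma~\ref{acyclic-kernel}, it is $n$-acyclic if and only if it is $(n{-}1)$-connected, which means that $E$ is $n$-connected~\cite[Lemma~7.5.11]{hottbook}. The coverings classified by subgroups in~\cite{mo} and~\cite{constantin} are therefore those generated by a point.
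\end{remark}

\subsection{The Galois correspondence}
From now on, $X$ is pointed and connected, and $A$ is pointed by $f(\pt)$. For $k\geq1$, the \emph{relative homotopy group} $\pi_{k+1}(A,X)$ is the value at~$\pt$ of the family
\[
  x\quad\mapsto\quad\pi_k(\fib_f(f(x)),(x,\refl))
\]
The group $\pi_1X$ acts on it by transport. We write $\Inv(\pi_{k+1}(A,X))$ for the set of invariant subgroups, and $\Perf(\pi_2(A,X))$ for the set of perfect invariant subgroups.

\begin{lemma}
  \label{invariant}
  For $k\geq1$, evaluation at the base point is an equivalence
  \[
    \big((a:A)\to\Cong_k(\fib_fa)\big)\quad\simeq\quad\Inv(\pi_{k+1}(A,X))
  \]
  It preserves and reflects inclusions and perfectness.
\end{lemma}
\begin{proof}
  Since $X\simeq\Sigma(a:A).\fib_fa$, the left side is the type of sections of the family of sets $S(x)\defd\Subgroup(\pi_k(\fib_f(f(x)),(x,\refl)))$. As $X$ is connected, a section is determined by its value at~$\pt$, and this value is fixed by $\pi_1X$. Conversely, let $s:S(\pt)$ be fixed. The type of $t:S(x)$ such that every path $\pt=x$ transports $s$ to~$t$ is contractible for $x\defd\pt$, and thus for every~$x$. Its centers form a section with value~$s$. Inclusion and perfectness are propositions, so that they can also be checked at~$\pt$.
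\end{proof}

\noindent
We use the same letter for an invariant subgroup and for the associated family. For $n\geq2$ and $P:\Perf(\pi_2(A,X))$, Theorem~\ref{plus} gives a marked $n$-covering
\[
  X_P\quad\defd\quad\Sigma(a:A).(\fib_fa)_P
\]
It is pointed and connected, since its marking is surjective. We can now state our main result.

\begin{theorem}
  \label{galois}
  Let $f:X\to A$ be a map whose source is pointed and connected.
  \begin{enumerate}[(i)]
  \item The type $\Gen_0(f)$ is equivalent to the set of subgroups of $\pi_1A$ containing the image of $\pi_1X$.
  \item For $n\geq1$, the type of marked $n$-coverings with $(n{-}1)$-connected marking is equivalent to
    \[
      \Inv(\pi_{n+1}(A,X))
    \]
    The subgroup associated to~$E$ is the kernel of $\pi_{n+1}(A,X)\to\pi_{n+1}(A,E)$. For $n=1$, these coverings are all the generated ones.
  \item For $n\geq2$, we have
    \[
      \Gen_n(f)\quad\simeq\quad\Sigma\big(P:\Perf(\pi_2(A,X))\big).\Inv(\pi_{n+1}(A,X_P))
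    \]
    The subgroups associated to~$E$ are the kernels of the maps to $\pi_2(A,E)$ and to $\pi_{n+1}(A,E)$. The coverings of~(ii) are those for which $P$ is trivial.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For (ii), such a covering is a family, indexed by $a:A$, of $(n{-}1)$-connected maps from $\fib_fa$ to $n$-types. By Theorem~\ref{connected-quotients}, taking kernels identifies these with families of $n$-congruences, and we conclude by Lemma~\ref{invariant}. The claim for $n=1$ follows from Lemma~\ref{generated} and Proposition~\ref{acyclic-epi}.

  For (iii), we apply Lemma~\ref{generated} and Theorem~\ref{all-quotients}, and distribute the product over the sum. A generated covering then amounts to a family $P$ of perfect $1$-congruences on the fibers of~$f$, together with a family of $n$-congruences on the fibers of $X_P\to A$. We conclude by Lemma~\ref{invariant}, applied first to~$X$ with $k=1$ and then to~$X_P$ with $k=n$. The last claim is Lemma~\ref{acyclic-kernel}.

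  For (i), the same results identify $\Gen_0(f)$ with the families of equivalence relations on the fibers of~$f$. By path induction, such a family amounts to a predicate $R(x,x',r)$ on paths $r:f(x)=f(x')$, stating that $(x,r)$ and $(x',\refl)$ are related, which holds for $(x,x,\refl)$ and is closed under inverses and concatenation. By path induction again, it holds for $\ap_f(\gamma)$ whenever $\gamma:x=x'$. Hence $H\defd R(\pt,\pt,-)$ is a subgroup of $\pi_1A$ containing the image of $\pi_1X$ and, for $\gamma:\pt=x$ and $\gamma':\pt=x'$,
  \[
    R(x,x',r)\quad\Longleftrightarrow\quad\ap_f(\gamma)\cdot r\cdot\ap_f(\gamma')^{-1}\in H
  \]
  Since $X$ is connected, $H$ determines~$R$. Conversely, if $H$ is any subgroup containing the image of $\pi_1X$, the condition on the right does not depend on $\gamma$ and $\gamma'$. Requiring it for all of them defines a predicate~$R$ as above, whose associated subgroup is~$H$.
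\end{proof}

\begin{remark}
  \label{recover}
  For $X=1$, we have $\pi_{n+1}(A,X)=\pi_{n+1}A$ and all subgroups are invariant. Moreover $\pi_2A$ is abelian, so that $P$ is trivial. By Remark~\ref{point}, we recover that pointed $n$-connected $n$-coverings correspond to subgroups of $\pi_{n+1}A$. At the other extreme, any pointed connected $n$-covering~$E$ appears in the theorem for $X\defd E$. For topological spaces and $n\geq1$, one can take for~$X$ the $n$-skeleton of a CW model of~$E$. For instance, bouquets of circles suffice for $n=1$.
\end{remark}

\begin{remark}
  The connectivity in (ii) cannot be lowered. Given $(E,u)$ as in~(ii), the marking $x\mapsto(u(x),\pt)$ of the $n$-covering $E\times K(\Z,n)$ is $(n{-}2)$-connected. Negation in~$\Z$ induces a non-trivial automorphism of this marked covering. The coverings with $(n{-}2)$-connected marking therefore do not form a set.
\end{remark}

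We write $E_N$ for the covering associated to~$N$ in~(ii). The covering associated to $(P,N)$ in~(iii) is the covering $E_N$ for the map $X_P\to A$, so that the next two propositions apply to it too.

\begin{proposition}
  \label{lifting}
  Let $n\geq1$, let $E'$ be an $n$-covering of~$A$, and let $v:X\to E'$ be a map over~$A$. Then $v$ extends to~$E_N$ over~$A$ if and only if it sends $N$ to the trivial subgroup of $\pi_{n+1}(A,E')$. For $n\geq2$, it extends to~$X_P$ over~$A$ if and only if it sends $P$ to the trivial subgroup of $\pi_2(A,E')$. These extensions are unique. In particular, there is a morphism of marked coverings $E_N\to E_{N'}$ if and only if $N\subseteq N'$.
\end{proposition}
\begin{proof}
  Apply Lemma~\ref{quotient-up}, respectively Theorem~\ref{plus}, in each fiber. The resulting inclusions can be checked at the base point by Lemma~\ref{invariant}.
\end{proof}

\begin{proposition}
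  \label{groups}
  Let $n\geq1$, and write $\pi_{n+1}A\xrightarrow{\iota}\pi_{n+1}(A,X)\xrightarrow{\partial}\pi_nX$ for the maps in the long exact sequence of~$f$. We have $\pi_iE_N=\pi_iX$ for $i<n$, $\pi_iE_N=\pi_iA$ for $i>n+1$, and
  \[
    \pi_nE_N=\pi_nX/\partial N
    \qquad\qquad
    \pi_{n+1}E_N=\iota^{-1}N
  \]
\end{proposition}
\begin{proof}
  Let $Y$ and $F$ be the fibers of $X$ and $E_N$ over~$\pt$. The type $F$ is an $n$-type with $\pi_nF=\pi_nY/N$. The long exact sequence of $E_N\to A$ gives the result for $i>n+1$, and identifies $\pi_{n+1}E_N$ with the kernel $\iota^{-1}N$ of $\pi_{n+1}A\to\pi_nF$. The marking~$u$ is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. Its fiber~$C$ is also the fiber of $Y\to F$. The image of $\pi_nC$ in $\pi_nY$ is thus~$N$, and its image in $\pi_nX$, which is the kernel of $\pi_n(u)$, is $\partial N$.
\end{proof}

\subsection{Changing the generators}
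For ordinary coverings, forgetting the base point amounts to considering subgroups up to conjugation. We now determine the effect of forgetting the marking, when $X$ is a complex of dimension~$n$.

A set is \emph{projective} when every family of merely inhabited types indexed by it merely has a section. Finite sets are projective, and projective sets are closed under binary sums. In the model of spaces, all sets are projective. An \emph{attachment of $k$-cells} is a map $V\to X$ which is a pushout of a projection $I\times\Sph{k-1}\to I$, with $I$ projective. Such a map is $(k{-}2)$-connected. An \emph{$n$-complex} is a type obtained from the empty type by attaching $k$-cells successively for $k=0,\ldots,n$.

An \emph{$n$-stabilization} $\hat X$ of~$X$ is obtained by attaching $n$-cells along constant maps, with values $x_i:X$. Equivalently, it is the pushout of $X\leftarrow I\to I\times\Sph n$, which glues a sphere at each~$x_i$. Collapsing these spheres gives a retraction $c:\hat X\to X$. By pasting of pushouts, $c$ is a pushout of $I\times\Sph n\to I$. It is thus an attachment of $(n{+}1)$-cells, and is $(n{-}1)$-connected.

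The next lemma is a type-theoretic form of a theorem of Whitehead~\cite{whitehead}.

\begin{lemma}
  \label{stabilization}
  Let $n\geq0$, and let $u:X\to E$ and $u':X'\to E$ be $(n{-}1)$-connected maps from $n$-complexes. There merely exist $n$-stabilizations and an equivalence $e:\hat X\simeq\hat X'$ such that $u'\circ c'\circ e=u\circ c$.
\end{lemma}
\begin{proof}
  We proceed by induction on~$n$. We first find a type~$V$ over~$E$ and attachments of $n$-cells $V\to X$ and $V\to X'$ over~$E$. For $n=0$, the empty type will do. For $n\geq1$, let $W\to X$ and $W'\to X'$ be the last attachments. Their composites to~$E$ are $(n{-}2)$-connected, so that by induction $W$ and $W'$ have a common $(n{-}1)$-stabilization $V$ over~$E$. The collapse $V\to W$ is an attachment of $n$-cells and has a section. The attaching maps of $W\to X$ lift to~$V$ through this section. The composite $V\to X$ is therefore a single attachment of $n$-cells, indexed by the sum of the two indexing sets. The same holds for $V\to X'$.

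  Let $Z$ be the pushout of $X\leftarrow V\to X'$, with its induced map $w:Z\to E$. The map $X\to Z$ is an attachment of $n$-cells, indexed by some projective set~$I$. Its attaching maps, together with the extension $w$ of~$u$, amount to a family of points $e_i:E$ and of maps $\Sph{n-1}\to\fib_ue_i$, for $i:I$. Each of these maps is merely constant because its target is $(n{-}1)$-connected. By projectivity, we can suppose that they all are constant. By path induction, we can further suppose that $e_i$ is $u(x_i)$ and that the constant value is $(x_i,\refl)$. Then $Z$ is the stabilization of~$X$ at the points $x_i$, and $w=u\circ c$. By symmetry, $Z$ is also a stabilization of $X'$, with $w=u'\circ c'$.
\end{proof}

Let $X$ and $X'$ be pointed connected $n$-complexes over~$A$, and let $N$ and $N'$ be invariant subgroups of $\pi_{n+1}(A,X)$ and $\pi_{n+1}(A,X')$. We call them \emph{stably conjugate} when there merely exist $n$-stabilizations and an equivalence $\hat X\simeq\hat X'$ over~$A$ which carries $c^{-1}N$ to $c'^{-1}N'$. Here the subgroups are seen as families, and the equivalence need not preserve base points.

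\begin{theorem}
  \label{conjugacy}
  For $n\geq1$, the unmarked coverings $E_N$ and $E_{N'}$ are merely isomorphic if and only if $N$ and $N'$ are stably conjugate.
\end{theorem}
\begin{proof}
  Write $u$ and $u'$ for the markings. For any stabilization, $u\circ c$ is an $(n{-}1)$-connected marking of $E_N$ with associated subgroup $c^{-1}N$, and similarly for $u'\circ c'$. Given an isomorphism $\theta:E_N\to E_{N'}$ over~$A$, Lemma~\ref{stabilization} applied to $\theta\circ u$ and $u'$ gives an equivalence $\hat X\simeq\hat X'$ over $E_{N'}$. It is an equivalence over~$A$ and matches the two subgroups. Conversely, if $e$ is such an equivalence over~$A$, the markings $u\circ c$ and $u'\circ c'\circ e$ have the same source and the same subgroup. The coverings are then isomorphic by Theorem~\ref{galois}.
\end{proof}

\noindent
With Remark~\ref{recover}, this shows that for a topological space~$A$ and $n\geq1$, the isomorphism classes of \emph{all} connected $n$-coverings correspond to the stable conjugacy classes of pairs $(X,N)$.

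\subsection{The type of pointed coverings}
We can also describe the type of all pointed connected $n$-coverings of a pointed type~$A$, without choosing generators. Subgroups alone cannot suffice here since, for $A=1$, this is the type of pointed connected $n$-types. We show that one such $n$-type, and a map out of it, are the only additional data.

Let $\Orb_n(A)$ be the type of $n$-connected $n$-coverings of~$A$. For each $a:A$, Remark~\ref{recover} gives an equivalence
\begin{equation}
  \label{orbits}
  \Subgroup(\pi_{n+1}(A,a))\quad\simeq\quad\Sigma\big((C,p):\Orb_n(A)\big).\fib_pa
\end{equation}
We write $\tilde A_M$ for the covering associated to a subgroup~$M$. The image of $\pi_{n+1}\tilde A_M$ in $\pi_{n+1}(A,a)$ is~$M$. This is Proposition~\ref{groups} for $n\geq1$, and for $n=0$ it holds because $M$ is by construction the stabilizer of the base point of the fiber.

Given a subgroup $N$ of $\pi_{n+1}A$, let $A_N$ be the connected component of $(\pt,N)$ in the type
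\[
  \Sigma(a:A).\Subgroup(\pi_{n+1}(A,a))
\]
This is the ordinary covering of~$A$ associated to the stabilizer of~$N$ in $\pi_1A$. It carries an $(n{+}1)$-congruence, whose value at $(a,M)$ is the preimage of~$M$, and we write $A_N/N$ for the quotient.

\begin{lemma}
  \label{deck}
  The pointed type $A_N/N$ is the connected component of $\tilde A_N$ in $\Orb_n(A)$.
\end{lemma}
\begin{proof}
  Summing~\eqref{orbits} over $a:A$ identifies the map $(a,M)\mapsto\tilde A_M$ with the projection from $\Sigma((C,p):\Orb_n(A)).C$ to $\Orb_n(A)$. The fibers~$C$ of this projection are $n$-connected. It thus restricts to an $n$-connected map from $A_N$ to the component of $\tilde A_N$, which is an $(n{+}1)$-type. Its kernel on $\pi_{n+1}$ at $(a,M)$ is the image of $\pi_{n+1}\tilde A_M$. Since $A_N\to A$ is injective on $\pi_{n+1}$, this image is the preimage of~$M$. We conclude by Theorem~\ref{connected-quotients}.
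\end{proof}

\noindent
For trivial~$N$ and connected~$A$, we get $\trunc{n+1}A$, as conjectured in~\cite{mo}. That case already follows from~\cite[Theorem~8]{higher-groups}, and Constantin~\cite{constantin} computes higher groups of deck transformations as quotients of normalizers in general. We need the explicit form above for the following result.

\begin{theorem}
  \label{all-pointed}
  For $n\geq0$, the type of pointed connected $n$-coverings of~$A$ is equivalent to the type of triples consisting of a subgroup $N$ of $\pi_{n+1}A$, a pointed connected $n$-type~$T$, and a pointed map $T\pto A_N/N$. The type associated to a covering~$E$ is $T=\trunc nE$.
\end{theorem}
\begin{proof}
  By unique factorization~\cite[Theorem~7.6.6]{hottbook} and the Grothendieck duality, a type~$E$ amounts to an $n$-type $T$ and a family of $n$-connected types $C_t$ indexed by it, with $T=\trunc nE$ and $E=\Sigma(t:T).C_t$. A map $E\to A$ is then a family of maps $C_t\to A$, and its fiber at $a$ is the sum over $t:T$ of their fibers at~$a$. As $T$ is an $n$-type, this sum is an $n$-type if and only if every summand is. Hence
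  \[
    \Covering_n(A)\quad\simeq\quad\Sigma(T:\Type_n).(T\to\Orb_n(A))
  \]
  The covering associated to $(T,\psi)$ is connected if and only if $T$ is. Pointing it amounts to giving $t:T$ and a point in the fiber of $\psi(t)$ over~$\pt$. By~\eqref{orbits}, the latter amounts to a subgroup~$N$ and a path $\psi(t)=\tilde A_N$. Since $T$ is connected, $\psi$ and this path form a pointed map to the component of $\tilde A_N$, and we conclude by Lemma~\ref{deck}.
\end{proof}

\begin{remark}
  For $n=0$, the type $T$ is contractible and only the subgroup remains. For $n=1$, it is the delooping of an ordinary group. For topological spaces, the theorem is a form of the classical obstruction theory for the last stage of a Postnikov tower.
\end{remark}

\section{Applications}
\label{applications}
In this section we interpret our results in the model of spaces, and use classical algebraic topology~\cite{hatcher} to compute the groups involved.

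\subsection{Higher coverings of lens spaces}
Let $n\geq2$ be even and let $A\defd\Sph{n+1}/G$, where $G$ is a finite group acting freely by isometries. This includes the lens spaces of dimension $n+1$, for which $G$ is cyclic. For $n=2$, it also includes the hypercubical manifold and the Poincaré homology sphere considered in~\cite{mo}. Let $X$ be the complement of an open ball in~$A$, and let $\nu$ be the sum of the elements of~$G$ in the ring $\Z[G]$.

\begin{theorem}
  \label{lens}
  The $n$-coverings of~$A$ generated by~$X$ correspond to the left ideals $I$ of $\Z[G]$. We have $\pi_1E_I=G$ and
  \[
    \pi_nE_I=\Z[G]/(I+\Z\nu)
    \qquad\qquad
    \pi_{n+1}E_I=\{\,d\in\Z\mid d\nu\in I\,\}\subseteq\Z=\pi_{n+1}A
  \]
\end{theorem}
\begin{proof}
  The space $A$ is obtained from~$X$ by attaching one cell of dimension $n+1\geq3$. Hence $\pi_1X=G$, the group $\pi_2(A,X)$ is trivial, and $\pi_{n+1}(A,X)$ is the free module $\Z[G]$. The classification follows from Theorem~\ref{galois}. The action of~$G$ preserves orientation, being a free action on a sphere of odd dimension. The fundamental class of $\Sph{n+1}$ is thus the sum of the translates of a lift of the cell, so that $\iota(1)=\nu$. Since $\pi_nA$ is trivial, we have $\pi_nX=\Z[G]/\Z\nu$, and we conclude by Proposition~\ref{groups}.
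\end{proof}

\noindent
When $G$ is non-trivial, none of these coverings is $n$-connected. We can use them to decide which subgroups of $\pi_1A$ and of $\pi_{n+1}A$ can be prescribed together.

\begin{corollary}
  Let $H$ be a subgroup of~$G$ and let $d\geq0$. There is a pointed connected $n$-covering of~$A$ which is injective on all homotopy groups, with images $H$ in $\pi_1A$ and $d\Z$ in $\pi_{n+1}A$, if and only if $\gcd(d,|H|)=1$. It is then unique up to isomorphism.
\end{corollary}
\begin{proof}
  Such a covering lifts uniquely to $\Sph{n+1}/H$, so that we can suppose $H=G$. Its fiber is then $(n{-}1)$-connected. As $X$ has the homotopy type of an $n$-complex, its inclusion lifts to a pointed map $u:X\to E$. This map is bijective on $\pi_i$ for $i<n$, and $\pi_nE$ is trivial, so that $u$ is $(n{-}1)$-connected. The coverings to consider are thus the $E_I$ with $I+\Z\nu=\Z[G]$. For such an ideal, the group $\Z[G]/I$ is generated by~$\nu$, so that $G$ acts trivially on it. Therefore $I$ is the preimage of a subgroup $d'\Z$ under the augmentation $\Z[G]\to\Z$. The augmentation of $\nu$ is $|G|$, so that such a preimage satisfies $I+\Z\nu=\Z[G]$ exactly when $\gcd(d',|G|)=1$. In this case $\pi_{n+1}E_I=d'\Z$, which gives both existence and uniqueness.
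\end{proof}

\subsection{The homology sphere and the symmetric groups}
We end with two situations in which the perfect subgroup of Theorem~\ref{galois} is needed. In both, $n\geq2$ is arbitrary, and $X_P$ is identified by the uniqueness in Theorem~\ref{plus}.

\paragraph{The homology sphere.}
Let $X$ be the Poincaré homology sphere and let $A\defd1$. Then $\pi_2(A,X)$ is the binary icosahedral group, whose perfect normal subgroups are the trivial one and the whole group. The corresponding types $X_P$ are $\trunc nX$ and $\trunc n{\Sph3}$, because a map $X\to\Sph3$ of degree one is acyclic. The action of $\pi_1X$ on $\pi_nX=\pi_n\Sph3$ is trivial, since deck transformations are homotopic to the identity. Hence
\[
  \Gen_n(X\to1)\quad\simeq\quad\Subgroup(\pi_n\Sph3)+\Subgroup(\pi_n\Sph3)
\]
and only the first summand consists of $(n{-}1)$-connected markings.

\paragraph{The signature.}
Let $S_\infty$ be the union of the finite symmetric groups, and let $f:\B S_\infty\to\B\Z_2$ deloop the signature. The group $\pi_2(A,X)$ is the infinite alternating group, which is simple and perfect. For trivial~$P$, the only covering is $f$ itself, because its fiber is a groupoid. For the other choice of~$P$, the Barratt--Priddy--Quillen theorem~\cite{bp} provides an acyclic map from $\B S_\infty$ to a component of the infinite loop space of the sphere spectrum. Thus $\pi_{n+1}(A,X_P)$ is the stable homotopy group of spheres $\pi_n^s$, with trivial action, and
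\[
  \Gen_n(f)\quad\simeq\quad1+\Subgroup(\pi_n^s)
\]

\section{Future work}
\label{future}
We have classified the generated $n$-coverings for all~$n$. The proofs have not been checked in a proof assistant, and it would be useful to formalize them, along with synthetic versions of the computations of Section~\ref{applications}. Our plus construction is only given one truncation level at a time. We do not know whether these levels can be assembled into an acyclic map without further axioms, which would be needed to extend Theorem~\ref{galois} to untruncated coverings.

\end{document}
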